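\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{question}{Question}

\title{On the topological centralizer of smooth area-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smale asked whether a typical diffeomorphism commutes only with its own iterates. We consider this question for smooth conservative maps when the commuting map is allowed to be a homeomorphism. We prove that a smooth area-preserving diffeomorphism with a twisting elliptic periodic point commutes with uncountably many area-preserving homeomorphisms, which accumulate on the identity. The same holds on a non-empty open set of smooth volume-preserving diffeomorphisms of any closed manifold of dimension at least two.

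We also find the regularity at which these symmetries disappear. Near an integrable twist map they can be chosen H\"older continuous of exponent $1/2$. For a generic map, a symmetry of any larger exponent is locally an iterate on the family of invariant circles used in the construction.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed connected manifold with a volume form $\omega$, and let $\Diff^\infty_\omega(M)$ be its group of smooth volume-preserving diffeomorphisms, with the $C^\infty$ topology. A diffeomorphism is said to have trivial centralizer if the only diffeomorphisms commuting with it are its iterates. Smale's twelfth problem \cite{smale} asks whether this property is dense. The answer is positive on the circle, by Kopell \cite{kopell}, and for large classes of hyperbolic systems, by Palis and Yoccoz \cite{PY}. Bonatti, Crovisier and Wilkinson showed that it is generic in the $C^1$ topology, for conservative diffeomorphisms \cite{BCW1} and in general \cite{BCW2}.

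The same question can be asked about commuting \emph{homeomorphisms}. For dissipative systems these are often plentiful for a simple reason: a homeomorphism supported in a small disk which travels from a source to a sink can be copied along the orbit of the disk. A conservative map has no wandering disk. It may still have extra symmetries which survive perturbation, as the Anosov diffeomorphisms of tori inherit those of their linear models (see \cite{rocha} for the two-dimensional case). These, however, form a countable discrete group, as they do for every expansive homeomorphism \cite{walters}. The topological form of Smale's problem for conservative maps is therefore whether a typical $f\in\Diff^\infty_\omega(M)$ has a discrete, or at least countable, group of commuting homeomorphisms. To our knowledge this was open on every manifold of dimension at least two.

We show that the answer is negative on all of them. The symmetries come from the invariant tori of KAM theory, and so they cannot be removed by a smooth perturbation. We do not settle Smale's original problem about commuting \emph{diffeomorphisms} in the $C^\infty$ topology.

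\subsection{The group $Z^0(f)$}

For $f\in\Diff^\infty_\omega(M)$, let $Z^0(f)$ be the group of volume-preserving homeomorphisms of $M$ which commute with $f$. It is a Polish group for the uniform topology. If it is not discrete, then it has no isolated point, and so it has the cardinality of the continuum.

We write $\Sigma$ instead of $M$ in dimension two. An elliptic periodic point of $f\in\Diff^\infty_\omega(\Sigma)$ is \emph{twisting} if its multiplier is not a root of unity of order at most four and its first Birkhoff coefficient is non-zero. The maps with such a point form an open set, which is dense among the maps having an elliptic periodic point.

\begin{theo}\label{theo:main}
If $f\in\Diff^\infty_\omega(\Sigma)$ has a twisting elliptic periodic point, then $Z^0(f)$ is not discrete. In particular, it is uncountable.
\end{theo}

This follows from a purely topological statement. We write $\T=\R/\Z$.

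\begin{defi}\label{def:stack}
Let $f$ be a homeomorphism of a compact manifold of dimension $d+1\geq2$. A \emph{stack of tori} for $f$ consists of an open subset identified with $\T^d\times\R$ and an uncountable family of graphs of continuous functions $\T^d\to\R$, such that:
\begin{enumerate}
\item each graph is invariant, and the restriction of $f$ to it is topologically conjugate to a minimal translation of $\T^d$;
\item the closed \emph{band} between any two of the graphs is invariant.
\end{enumerate}
\end{defi}

Distinct minimal sets are disjoint, so the graphs are totally ordered and the second condition makes sense.

\begin{theo}\label{theo:stack}
Suppose that $f$ has a stack of tori. Arbitrarily close to the identity, there is a homeomorphism $g\neq\id$ which commutes with $f$, is supported in a band of the stack, and preserves every finite $f$-invariant Borel measure.
\end{theo}

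Nothing is assumed about the dynamics between the tori, which may have positive entropy.

\subsection{KAM annuli and the H\"older exponent $1/2$}

On surfaces the construction can be made quantitative. For $\gamma>0$ and $\tau>1$, set
$$D(\gamma,\tau)=\{y\in\R:\ |qy-p|\geq\gamma q^{-\tau}\text{ for all integers }p\text{ and }q\geq1\}.$$

\begin{defi}\label{def:KAM}
A \emph{KAM annulus} of period $N$ for $f\in\Diff^\infty_\omega(\Sigma)$ is the image $A$ of a smooth embedding $\Phi:\T\times J\to\Sigma$, where $J$ is a compact interval, with the following properties for some $\gamma>0$ and $\tau>1$:
\begin{enumerate}
\item $f^N(A)=A$, and $A,f(A),\dots,f^{N-1}(A)$ are pairwise disjoint;
\item the map $F=\Phi^{-1}f^N\Phi$ has a lift $\tilde F$ to $\R\times J$ such that $\tilde F(x,y)=(x+y,y)$ whenever $y\in D(\gamma,\tau)$;
\item the interior of $J$ meets $D(2\gamma,\tau)$.
\end{enumerate}
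The curves $\Gamma_y=\Phi(\T\times\{y\})$, for $y\in J\cap D(\gamma,\tau)$, are its \emph{KAM circles}.
\end{defi}

On every closed surface, the maps with a KAM annulus contain an open set which accumulates on the identity; see Section~\ref{sec:KAM}.

\begin{theo}\label{theo:holder}
Let $A$ be a KAM annulus for $f$. There exist a Cantor set $C\subset J\cap D(\gamma,\tau)$ and a subgroup of $Z^0(f)$, isomorphic to the group of all bounded sequences of integers, such that:
\begin{enumerate}
\item each of its elements is H\"older continuous of exponent $1/2$ and preserves $A$ and every KAM circle;
\item it acts faithfully on $\bigcup_{y\in C}\Gamma_y$.
\end{enumerate}
\end{theo}

The exponent cannot be improved. To state this we must exclude integrable maps, which have many smooth symmetries. Let $z,z'$ be fixed points of $f^n$ and let $\sigma$ be a path from $z$ to $z'$. If the loop $f^n(\sigma)-\sigma$ bounds a singular disk, we call the integral of $\omega$ over this disk an \emph{action difference} of $z$ and $z'$. We say that $f$ has \emph{simple actions} if no action difference of points on distinct orbits vanishes. This property is generic (Proposition~\ref{prop:generic}).

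\begin{theo}\label{theo:rigid}
Suppose that $f$ has simple actions, and let $A$ and $C$ be as in Theorem~\ref{theo:holder}. Let $g\in Z^0(f)$ preserve $A$ and every KAM circle. If $g$ is H\"older continuous of exponent $\theta>1/2$, then there is a locally constant function $k:C\to\Z$ such that $g=f^{Nk(y)}$ on $\Gamma_y$ for every $y\in C$.
\end{theo}

The symmetries of exponent $1/2$ thus induce uncountably many transformations of $\bigcup_{y\in C}\Gamma_y$, and those of larger exponent only countably many. Theorem~\ref{theo:rigid} says nothing about the rest of the surface, and we leave the following open.

\begin{question}
For a generic $f\in\Diff^\infty_\omega(\Sigma)$, do only countably many elements of $Z^0(f)$ have a H\"older exponent larger than $1/2$?
\end{question}

\subsection{Further consequences}

\subsubsection*{Volume-preserving maps in every dimension.}
Invariant tori of codimension one persist under volume-preserving perturbations, by work of Cheng and Sun \cite{CS}, Herman (see \cite{yoccoz-bourbaki}) and Xia \cite{xia}. Theorem~\ref{theo:stack} then gives the following.

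\begin{corol}\label{cor:volume}
If $\dim M\geq2$, there is a non-empty open subset of $\Diff^\infty_\omega(M)$, accumulating on the identity, on which $Z^0(f)$ is non-discrete and uncountable.
\end{corol}

\subsubsection*{Convex billiards.}
By Lazutkin's theorem \cite{lazutkin}, the billiard map of a smooth convex table of positive curvature has uncountably many invariant graphs on which it is conjugate to an irrational rotation. They form a stack in the phase annulus. Hence \emph{every} such billiard map commutes with uncountably many area-preserving homeomorphisms.

\subsection{An overview of the proofs}

Choose finitely many tori of a stack, and apply a different iterate of $f$ on each band between them. The resulting map commutes with $f$ and preserves volume; it belongs to the full group of $f$ in the sense of Dye \cite{dye}. It is discontinuous along each torus where the exponent jumps. In the arguments of \cite{PY,BCW1}, a commuting diffeomorphism is first shown to be locally an iterate, and one then has to prove that the exponent is constant. We show that for homeomorphisms this second step fails.

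A jump by $m$ along a torus $L$ is small if $f^m$ is close to the identity on $L$. Since $f$ is a minimal translation there, every integer is a sum of integers which give very small jumps. We may therefore trade one jump for several smaller ones, placed on tori close to $L$. Repeating this forever removes the discontinuities. The exponents become unbounded in the process. Limits of iterates also produce the uncountable centralizers of circle diffeomorphisms studied by Yoccoz \cite{yoccoz-circle}, but here the iterate varies from band to band, and no sequence of global iterates need converge.

For circles, continued fractions give an efficient way of splitting a jump. If $q$ is the denominator of a convergent of the rotation number, a jump by $q$ has size about $1/q$. If $q'$ is the previous denominator, then
$$q=(2q+q')-(q+q'),$$
and the two terms are the next denominators of two nearby rotation numbers, at distance about $1/q^2$. A displacement of $1/q$ over a distance of $1/q^2$ accounts for the exponent $1/2$.

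Conversely, if $f$ has simple actions, a symmetry must preserve a nearby orbit of period $q$. It therefore turns by a multiple of $1/q$ on that orbit. Above the exponent $1/2$, these multiples are forced to obey the same recursion as the convergents.

\subsection*{Organization of the paper}
Section~\ref{sec:KAM} states the results we need from KAM theory, and Section~\ref{sec:cantor} describes the Cantor set $C$. Theorems~\ref{theo:stack} and~\ref{theo:main} are proved in Section~\ref{sec:stack}, Theorem~\ref{theo:holder} in Section~\ref{sec:holder}, and Theorem~\ref{theo:rigid} in Section~\ref{sec:rigid}. The appendix shows that simple actions are generic.

\section{Preliminaries: invariant circles and tori}\label{sec:KAM}

\subsection{Three persistence theorems}

We use the following classical results. All maps in them are of class $C^\infty$.

\paragraph{Elliptic points.} (Moser \cite{moser}; see \cite{SM}.) Every neighborhood of a twisting elliptic fixed point of an area-preserving map contains uncountably many invariant circles on which the map is conjugate to an irrational rotation. They are graphs over the angle in suitable polar coordinates. The disks they bound are invariant, so they form a stack.

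\paragraph{Tori of codimension one.} (Herman, see \cite{yoccoz-bourbaki}; see also \cite{CS,xia}.) Let $\alpha:[-1,1]\to\R^d$ be a curve whose first $d$ derivatives are everywhere linearly independent. Every volume-preserving embedding of $\T^d\times[-1,1]$ in $\T^d\times\R$ which has zero flux through $\T^d\times\{0\}$ and is sufficiently $C^\infty$-close to $(x,y)\mapsto(x+\alpha(y),y)$ has uncountably many invariant graphs on which it is conjugate to a Diophantine translation. These also form a stack.

\paragraph{Integrability on a Cantor set.} (P\"oschel \cite{poschel}; see \cite{shang} for maps.) Let $S(x,y)=(x+y,y)$, let $J_0$ be a compact interval, let $\tau>1$, and let $\gamma>0$ be small. If an exact area-preserving embedding $f$ of $\T\times J_0$ in $\T\times\R$ is sufficiently $C^\infty$-close to $S$, then there is a smooth change of coordinates $\Phi$, close to the identity, such that $f\Phi(x,y)=\Phi S(x,y)$ for every $y\in J_0\cap D(\gamma,\tau)$ at distance at least $\gamma$ from $\partial J_0$.

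\medskip

For small $\gamma$, a set of positive measure of these $y$ belongs to $D(2\gamma,\tau)$. Restricting $\Phi$ to the band between two suitable invariant circles then gives a KAM annulus.

Now take an annulus inside a disk of $\Sigma$, and an area-preserving map equal to $(x,y)\mapsto(x+\eps y,y)$ on it. This map can be chosen close to the identity when $\eps$ is small, and it becomes $S$ after rescaling $y$. Its area-preserving perturbations are exact on the annulus, because the circles bound disks. This gives the open set mentioned after Definition~\ref{def:KAM}.

\subsection{Passing from an iterate to the map}

\begin{lemma}\label{lem:spread}
Let $f\in\Diff^\infty_\omega(M)$, and let $B$ be a compact set such that $f^N(B)=B$ and $B,\dots,f^{N-1}(B)$ are pairwise disjoint. For $g\in Z^0(f^N)$ supported in $B$, set $\hat g=\prod_{i=0}^{N-1}f^igf^{-i}$. Then $g\mapsto\hat g$ is a continuous injective homomorphism into $Z^0(f)$. Moreover $\hat g=g$ on $B$, and $\hat g$ is $\theta$-H\"older if $g$ is.
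\end{lemma}

\begin{proof}
The factors have disjoint compact supports, and conjugation by $f$ permutes them cyclically. All the assertions follow.
\end{proof}

\section{Preliminaries: a Cantor set of frequencies}\label{sec:cantor}

In this section we fix a KAM annulus and keep the notation of Definition~\ref{def:KAM}.

\subsection{Continued fractions}

We refer to \cite{khinchin} for the following facts. The convergents $p_j/q_j$ of an irrational number $y=[a_0;a_1,a_2,\dots]$ satisfy
\begin{equation}\label{eq:rec}
(q_{j+1},p_{j+1})=a_{j+1}(q_j,p_j)+(q_{j-1},p_{j-1}),\qquad p_jq_{j-1}-p_{j-1}q_j=\pm1.
\end{equation}
Moreover $1/(2q_{j+1})<|q_jy-p_j|<1/q_{j+1}$, and $|qy-p|\geq|q_jy-p_j|$ whenever $1\leq q<q_{j+1}$.

For a word $w=(a_0;a_1,\dots,a_n)$ with $n\geq1$, write $p_w=p_n$, $q_w=q_n$ and
$$\ell_w(y)=q_wy-p_w.$$
Let $w^-$ be $w$ without its last letter, and let $wb$ be $w$ followed by the letter $b$. By \eqref{eq:rec},
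\begin{equation}\label{eq:ell}
\ell_{wb}=b\,\ell_w+\ell_{w^-}.
\end{equation}
Let $C_w$ be the Cantor set of numbers whose expansion is $w$ followed by letters in $\{1,2,3\}$. Let $I_w$ be its convex hull.

\begin{lemma}\label{lem:root}
There is a word $u$ such that $C_u$ lies in $D(\gamma,\tau)$ and in the interior of $J$.
\end{lemma}

\begin{proof}
Choose $\alpha\in D(2\gamma,\tau)$ in the interior of $J$, and let $u=(a_0;a_1,\dots,a_n)$ be a long initial part of its expansion. Then $C_u$ lies in the interior of $J$.

Let $y\in C_u$ and $q\geq1$, and choose $j$ with $q_j\leq q<q_{j+1}$. For every $p$ we have $|qy-p|>1/(2q_{j+1})$. If $j<n$, the convergents of index $j$ and $j+1$ are also those of $\alpha$, so
$$1/q_{j+1}>|q_j\alpha-p_j|\geq2\gamma q^{-\tau}.$$
If $j\geq n$, then $q_{j+1}\leq4q$, and $1/(8q)\geq\gamma q^{-\tau}$ as soon as $q_n^{\tau-1}\geq8\gamma$. In both cases $|qy-p|\geq\gamma q^{-\tau}$.
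\end{proof}

We fix such a word and set $C=C_u$. Let $\cT$ be the tree of words obtained by appending to $u$ finitely many letters from $\{1,2,3\}$. The \emph{children} of $w$ are $w1,w2,w3$.

\begin{lemma}\label{lem:geometry}
Let $w\in\cT$ and $b,b'\in\{1,2,3\}$.
\begin{enumerate}
\item We have $q_w\leq q_{wb}\leq4q_w$ and $q_{wbb'}\geq2q_w$.
\item We have $|I_w|\leq3q_w^{-2}$, and $\mathrm{dist}(I_{wb},I_{wb'})\geq q_w^{-2}/60$ if $b\neq b'$.
\item On $I_w$ we have $|\ell_w|\leq1/q_w$ and $|\ell_{wb}|\leq13/q_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from \eqref{eq:rec}. A point of $C_{wb}$ has the form
$$y(z)=\frac{p_wz+p_{w^-}}{q_wz+q_{w^-}},$$
where $z=[b;\dots]$ has all its letters in $\{1,2,3\}$. Every such number lies in $[5/4,4]$, and hence $b+1/4\leq z\leq b+4/5$. The denominator of $y(z)$ lies between $q_w$ and $5q_w$, and
$$|y(z)-y(z')|=\frac{|z-z'|}{(q_wz+q_{w^-})(q_wz'+q_{w^-})},\qquad|\ell_w(y(z))|=\frac1{q_wz+q_{w^-}}.$$
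Values of $z$ with different first letters differ by at least $9/20$, and $y(z)$ is monotone. This proves the second item and the bound on $\ell_w$. Finally, on $I_w$ we have $|\ell_{wb}|\leq1/q_{wb}+q_{wb}|I_w|\leq13/q_w$.
\end{proof}

The first item has two consequences that we use repeatedly. The sum of $q_v$ over $w$ and its ancestors is at most $4q_w$. The sum of $1/q_v$ along any branch starting at $w$ is at most $4/q_w$. By the second item, the children of $w$ miss a fixed proportion of $I_w$, so $C$ has Lebesgue measure zero.

A \emph{gap} is a bounded component of $\R\setminus C$. Each gap is the interval between two consecutive children of a unique word of $\cT$. It has length less than one.

\subsection{Iterating in a gap}

Write $\tilde F=S+R$, where $S(x,y)=(x+y,y)$. The smooth map $R$ is periodic in $x$ and vanishes on $\R\times C$. Since $C$ has no isolated point, all the derivatives of $R$ vanish there too. By Taylor's formula, for every $j$ there is a constant $\kappa_j$ such that
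\begin{equation}\label{eq:flat}
|R(x,y)|+|DR(x,y)|\leq\kappa_j\,\mathrm{dist}(y,C)^j.
\end{equation}
The same holds for $\tilde F^{-1}-S^{-1}$. Here $\R^2$ carries the norm $|(\xi,\eta)|=|\xi|+|\eta|$.

The map $F$ preserves every circle over $C$. It therefore preserves each boundary component of $\T\times J$, as well as the band over each gap.

\begin{lemma}\label{lem:gap}
For every $\Lambda>0$ there is $\kappa>0$ with the following property. If $U$ is a gap and $|k|\leq\Lambda|U|^{-1/2}$, then for $y,y'\in\overline U$,
$$|\tilde F^k(x,y)-\tilde F^k(x',y')|\leq\kappa\left(|x-x'|+|y-y'|^{1/2}\right).$$
\end{lemma}

\begin{proof}
Set $K=|U|^{-1/2}\geq1$ and $\|(\xi,\eta)\|=|\xi|+K|\eta|$. For this norm, $S^{\pm1}$ has operator norm at most $1+1/K$. On $\R\times\overline U$, estimate \eqref{eq:flat} gives
$$\|DR\cdot v\|\leq K\kappa_1K^{-2}|v|\leq(\kappa_1/K)\|v\|,$$
and similarly for the inverse. Thus $\tilde F^{\pm1}$ is Lipschitz with constant $1+(1+\kappa_1)/K$ on this convex invariant strip. It follows that $\tilde F^k$ is Lipschitz with constant $e^{\Lambda(1+\kappa_1)}$. To conclude, note that $K|y-y'|\leq|y-y'|^{1/2}$ on $\overline U$.
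\end{proof}

\section{Proof of Theorem~\ref{theo:stack}}\label{sec:stack}

Let $f$ have a stack of tori, and fix a distance $\rho$ on the manifold. For each torus $L$ of the stack, choose a homeomorphism $h_L:\T^d\to L$ and $\alpha_L\in\T^d$ such that $f(h_L(x))=h_L(x+\alpha_L)$. The multiples of $\alpha_L$ are dense in $\T^d$.

We call two tori \emph{close} if their pairs $(h_L,\alpha_L)$ are uniformly close. These pairs form an uncountable subset of a separable metric space. By keeping only the condensation points, we get a non-empty subfamily $\cP$ with no isolated member. If $L'$ is close to $L$, then the band between them lies in a small neighborhood of $L$, since both are graphs.

\subsection{Step maps}

A \emph{jump} is a pair $(L,m)\in\cP\times\Z$. It is \emph{$\eps$-small} if $m\alpha_L$ has a lift $a\in\R^d$ such that
$$\rho\big(h_L(x+ta),h_L(x)\big)<\eps\qquad\text{for all }x\in\T^d\text{ and }t\in[0,1].$$
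For fixed $m$, this is an open condition on $L$, and it is unchanged when $m$ is replaced by $-m$. It implies that $f^m$ moves each point of $L$ by less than $\eps$.

Consider jumps $(L_1,m_1),\dots,(L_r,m_r)$ with $L_1<\dots<L_r$ and $\sum m_i=0$. The associated \emph{step map} equals $f^{m_1+\dots+m_i}$ on the band between $L_i$ and $L_{i+1}$, with $L_i$ included and $L_{i+1}$ excluded. It is the identity elsewhere.

A step map is a Borel bijection which commutes with $f$ and preserves every invariant measure. Its inverse is the step map with the opposite jumps. If its jumps are $\eps$-small, then its oscillation at every point is at most $\eps$. Indeed, its limit values at $z\in L_i$ are $f^k(z)$ and $f^{m_i}(f^k(z))$ for some $k$.

\begin{lemma}\label{lem:split}
Let $g$ be a step map with $\eps$-small jumps, and let $\eps'>0$. There is a step map $g'$ with $\eps'$-small jumps such that
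$$\rho(g,g')\leq2\eps\qquad\text{and}\qquad\rho(g^{-1},g'^{-1})\leq2\eps.$$
Given any neighborhood of the tori of $g$, we can arrange that it contains the tori of $g'$ and that $g'=g$ outside it.
\end{lemma}

\begin{proof}
Let $(L,m)$ be a jump of $g$, with lift $a$, and let $r$ be a large integer. By density of the multiples of $\alpha_L$, there are integers $s_0=0,s_1,\dots,s_r=m$ and lifts $b_j$ of $s_j\alpha_L$, with $b_0=0$ and $b_r=a$, such that $b_j$ is as close as we like to $(j/r)a$. We can then ensure two things.
\begin{itemize}
\item Each jump $(L,s_j-s_{j-1})$ is $\eps'$-small. Here we use the short lift $b_j-b_{j-1}$ and the uniform continuity of $h_L$.
\item Each $f^{s_j}$ moves the points of $L$ by less than $\eps$, and hence also the points of some neighborhood $V$ of $L$.
\end{itemize}
Since $L$ is not isolated, we can choose $L'_1<\dots<L'_r$ in $\cP$ very close to $L$. The jumps $(L'_j,s_j-s_{j-1})$ are then $\eps'$-small, and the smallest band $B$ containing $L,L'_1,\dots,L'_r$ lies in $V$. Replace $(L,m)$ by these $r$ jumps.

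Do this for every jump of $g$, with bands so thin that they are pairwise disjoint and lie in the given neighborhood. The new step map $g'$ agrees with $g$ outside the bands. At a point $z\in B$, we have $g(z)=f^{s_i}(f^k(z))$ and $g'(z)=f^{s_j}(f^k(z))$ for some $i,j$, where $k$ is the sum of the jumps below $B$. As $B$ is invariant, both points are within $\eps$ of $f^k(z)$. The invariance of $B$ also shows that each $f^{-s_j}$ moves its points by less than $\eps$, which gives the estimate for the inverses.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{theo:stack}]
Fix $\eps>0$ and $L\in\cP$. There is $m\neq0$ such that $(L,m)$ is $\eps$-small. Choose $L_0<L_1<L_2<L_3<L_4$ in $\cP$ so close to $L$ that every $(L_i,m)$ is $\eps$-small and that $f^m$ moves the points of the band between $L_0$ and $L_4$ by less than $\eps$. Let $g_0$ be the step map with jumps $(L_1,m)$ and $(L_3,-m)$.

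By Lemma~\ref{lem:split}, there are step maps $g_n$ with $2^{-n}\eps$-small jumps such that
$$\rho(g_n^{\pm1},g_{n+1}^{\pm1})\leq2^{1-n}\eps.$$
We make all the modifications in the open bands between $L_0$ and $L_2$ and between $L_2$ and $L_4$. The sequences $g_n$ and $g_n^{-1}$ converge uniformly, to maps $g$ and $\bar g$. The oscillations of $g_n^{\pm1}$ tend to zero, so $g$ and $\bar g$ are continuous. They are then inverse to each other.

The homeomorphism $g$ commutes with $f$, since every $g_n$ does. If $\mu$ is a finite invariant measure and $\varphi$ is a continuous function, then
$$\int\varphi\circ g\,d\mu=\lim_{n\to\infty}\int\varphi\circ g_n\,d\mu=\int\varphi\,d\mu.$$
Finally, $g$ is supported in the band between $L_0$ and $L_4$ and satisfies $\rho(g,\id)\leq5\eps$. It is not the identity, because it equals $f^m$ on $L_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
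Let $N$ be the minimal period of the elliptic point, and choose a small closed disk around it whose first $N$ iterates are pairwise disjoint. By Moser's theorem, this disk contains a stack for $f^N$. Apply Theorem~\ref{theo:stack} to $f^N$, and then Lemma~\ref{lem:spread}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Let $\dim M=d+1$. Embed $\T^d\times[-2,2]$ in a ball of $M$, so that $\omega$ is a constant multiple of the product volume form. Choose $\alpha:(-2,2)\to\R^d$ with compact support and with its first $d$ derivatives linearly independent on $[-1,1]$. The map $(x,y)\mapsto(x+\alpha(y),y)$ extends by the identity to some $f_0\in\Diff^\infty_\omega(M)$. Scaling $\alpha$ brings $f_0$ as close to the identity as we like.

The torus $\T^d\times\{0\}$ bounds a region of $M$, so every volume-preserving perturbation of $f_0$ has zero flux through it. By Herman's theorem, every map near $f_0$ has a stack, and Theorem~\ref{theo:stack} applies.
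\end{proof}

\section{Proof of Theorem~\ref{theo:holder}}\label{sec:holder}

We now carry out all the splittings at once, along the tree $\cT$ of Section~\ref{sec:cantor}.

\subsection{Weights}

\begin{defi}
A \emph{weight} is a bounded function $c:\cT\to\Z$ such that $c_u=0$ and, for every $w\in\cT$,
\begin{equation}\label{eq:weight}
c_w\ell_w=c_{w1}\ell_{w1}+c_{w2}\ell_{w2}+c_{w3}\ell_{w3}.
\end{equation}
We write $\|c\|=\max_w|c_w|$.
\end{defi}

One should think of $c_wq_w$ as the total jump of the exponent across $I_w$.

\begin{lemma}\label{lem:weights}
The group of weights contains a copy of the group of bounded integer sequences.
\end{lemma}

\begin{proof}
By \eqref{eq:ell}, relation \eqref{eq:weight} holds whenever
\begin{equation}\label{eq:param}
(c_{w1},c_{w2},c_{w3})=(t_w-c_w,\ c_w-2t_w,\ t_w)
\end{equation}
for some integer $t_w$. Let $w_j$ be the word $u$ followed by $j$ letters $1$ and one letter $2$. None of these words extends another. Given a bounded sequence $(n_j)_{j\geq0}$, set $t_{w_j}=n_j$, set $t_w=0$ for all other words, and define $c$ by $c_u=0$ and \eqref{eq:param}.

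Then $c$ vanishes except on the strict descendants of the $w_j$, and $|c|\leq2|n_j|$ on those of $w_j$. Thus $c$ is a weight. It depends additively on the sequence, and $c_{w_j3}=n_j$.
\end{proof}

\subsection{The angle of rotation}

Fix a weight $c$. For $w\in\cT$, define two affine functions with integer coefficients,
$$\beta_w=\sum_vc_v\ell_v,\qquad\beta_w^+=\beta_w+c_w\ell_w,$$
where $v$ runs over the words of the same length as $w$ for which $I_v$ lies to the left of $I_w$. We have $\beta_u=\beta_u^+=0$. By \eqref{eq:weight}, the difference $\beta_{wb}-\beta_w$ is the sum of the terms $c_{wb'}\ell_{wb'}$ over the children of $w$ lying to the left of $wb$. In particular, $\beta_{wb}=\beta_w$ for the leftmost child and $\beta^+_{wb}=\beta^+_w$ for the rightmost one.

There are at most two terms in this difference. Lemma~\ref{lem:geometry} and the remarks after it give
\begin{equation}\label{eq:bounds}
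|\beta_{wb}-\beta_w|\leq26\|c\|/q_w\ \text{ on }I_w,\qquad|\mathrm{slope}(\beta_{wb})|\leq32\|c\|q_w.
\end{equation}

Let $U$ be the gap between consecutive children of $w$, say $wb$ on the left and $wb'$ on the right. Set $\beta_U=\beta^+_{wb}=\beta_{wb'}$, and let $k_U\in\Z$ be its slope. Since $|U|\leq3q_w^{-2}$,
\begin{equation}\label{eq:k}
|k_U|\leq56\,\|c\|\,|U|^{-1/2}.
\end{equation}
For the two components $U$ of $J\setminus I_u$, set $\beta_U=0$ and $k_U=0$.

\begin{prop}\label{prop:beta}
There is a function $\beta:C\to\R$, depending additively on $c$, which is $1/2$-H\"older and agrees with $\beta_U$ on $C\cap\overline U$ for every component $U$ of $J\setminus C$.
\end{prop}

\begin{proof}
A point $y\in C$ determines a branch $(v_n)$ of $\cT$, with $y\in C_{v_n}$. By \eqref{eq:bounds}, the limit $\beta(y)=\lim\beta_{v_n}(y)$ exists, and
$$|\beta-\beta_w|\leq104\|c\|/q_w\quad\text{on }C_w.$$
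Let $y\neq y'$ be in $C$, and let $w$ be the longest word with $y,y'\in C_w$. The slope of $\beta_w$ is at most $32\|c\|q_w$ in absolute value. By Lemma~\ref{lem:geometry},
$$|\beta(y)-\beta(y')|\leq\frac{208\|c\|}{q_w}+32\|c\|q_w|I_w|\leq\frac{304\|c\|}{q_w}\leq304\sqrt{60}\,\|c\|\,|y-y'|^{1/2}.$$

If $y=\min I_w$, its branch takes the leftmost child at every step after $w$, so $\beta(y)=\beta_w(y)$. If $y=\max I_w$, it takes the rightmost child, so $\beta^+_{v_n}=\beta^+_w$ for large $n$. Since $|\beta^+_{v_n}(y)-\beta_{v_n}(y)|\leq\|c\|/q_{v_n}$ tends to zero, we get $\beta(y)=\beta_w^+(y)$. These two cases cover all the points of $C\cap\overline U$.
\end{proof}

\subsection{The commuting homeomorphism}

\begin{proof}[Proof of Theorem~\ref{theo:holder}]
For a weight $c$, define a map of $\T\times J$ by
$$g_c(x,y)=\begin{cases}(x+\beta(y),y)&\text{if }y\in C,\\ F^{k_U}(x,y)&\text{if }y\in\overline U,\text{ for a component }U\text{ of }J\setminus C.\end{cases}$$
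If $y\in C\cap\overline U$, then $F^{k_U}(x,y)=(x+k_Uy,y)$, and $\beta(y)=\beta_U(y)\equiv k_Uy$ modulo $1$. The two formulas therefore agree.

\medskip
\noindent\textbf{Regularity.} The map $g_c$ is $1/2$-H\"older on $\T\times C$ by Proposition~\ref{prop:beta}. It is $1/2$-H\"older on each band $\T\times\overline U$, with a constant independent of $U$, by \eqref{eq:k} and Lemma~\ref{lem:gap}.

Consider two points $(x,y)$ and $(x',y')$, with $y\leq y'$, which do not lie in one such band. Let $y_1$ and $y_2$ be the smallest and largest elements of $C\cap[y,y']$. In the chain
$$(x,y),\quad(x,y_1),\quad(x',y_2),\quad(x',y'),$$
any two consecutive points lie in one band or in $\T\times C$. Hence $g_c$ is $1/2$-H\"older on $\T\times J$.

\medskip
\noindent\textbf{The group.} Each band and each circle over $C$ is preserved by $F$ and by $g_c$. On each of them $g_c$ commutes with $F$, and $g_cg_{c'}=g_{c+c'}$. In particular $g_c$ is a homeomorphism, with inverse $g_{-c}$. It preserves every KAM circle.

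It also preserves $\Phi^*\omega$, since it is an iterate of $F$ on each band and the invariant set $\T\times C$ has measure zero. It is the identity near the boundary of $\T\times J$. Thus $\Phi g_c\Phi^{-1}$ extends by the identity to a $1/2$-H\"older element of $Z^0(f^N)$, and Lemma~\ref{lem:spread} turns it into an element of $Z^0(f)$.

\medskip
\noindent\textbf{Faithfulness.} Suppose that $g_c$ is the identity on $\T\times C$. The points of $C$ are irrational, so every $k_U$ vanishes. For $w\in\cT$, the integer $c_wq_w$ is the difference between the values of $k_U$ on the two components adjacent to $I_w$. Hence $c=0$. Lemma~\ref{lem:weights} completes the proof.
\end{proof}

\section{Rigidity above the exponent $1/2$}\label{sec:rigid}

In this section we prove Theorem~\ref{theo:rigid}. We work in the coordinates given by $\Phi$, and write $T(x,y)=(x+1,y)$ on $\R\times J$.

Let $g$ be as in the theorem, and let $G$ be a lift of $\Phi^{-1}g\Phi$. A homeomorphism of the circle commuting with an irrational rotation is a rotation. Therefore
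$$G(x,y)=(x+\beta(y),y)\qquad\text{for }y\in C,$$
for some function $\beta:C\to\R$. It follows that $G$ preserves the orientation and commutes with $T$ and $\tilde F$. It also preserves the lifted area form $\Omega$.

A point $z\in\R\times J$ has \emph{type} $(p,q)$ if $\tilde F^q(z)=T^p(z)$.

\subsection{Periodic orbits near the Cantor set}

The next lemma uses Birkhoff's classical argument for twist maps.

\begin{lemma}\label{lem:periodic}
For every sufficiently long $w\in\cT$, there is a point of type $(p_w,q_w)$ whose $\tilde F$-orbit stays within distance $3q_w^{-2}$ of $\R\times\{y\}$, for every $y\in C_w$.
\end{lemma}

\begin{proof}
Write $p=p_w$ and $q=q_w$. Every point of $C_w$ is within $q^{-2}$ of $p/q$. For large $q$, the strip $W=\{|y-p/q|\leq2q^{-2}\}$ lies in $\R\times J$, and $|R|+|DR|\leq q^{-10}$ on $W$ by \eqref{eq:flat}.

An orbit starting in $\{|y-p/q|\leq q^{-2}\}$ thus stays in $W$ for $q$ steps. On this smaller strip,
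$$\tilde F^q=S^q+O(q^{-8}),\qquad D\tilde F^q=S^q+O(q^{-7}).$$
For fixed $x$, the first coordinate of $\tilde F^q(x,y)$ is therefore increasing in $y$. At the two edges of the smaller strip it equals $x+p\pm1/q+O(q^{-8})$. So it takes the value $x+p$ at a unique height $v(x)$, which is continuous and periodic in $x$.

We have $\tilde F^q(x,v(x))=(x+p,v'(x))$ for another continuous periodic function $v'$. In the annulus, $F^q$ maps the region below the graph of $v$ onto the region below the graph of $v'$. These regions have the same area, so $v(x)=v'(x)$ for some $x$. The point $(x,v(x))$ has type $(p,q)$ and its orbit lies in $W$.
\end{proof}

\subsection{Invariance of the action}

\begin{lemma}\label{lem:action}
If $z$ has type $(p,q)$, then $G(z)=T^{-l}\tilde F^k(z)$ for some integers $k$ and $l$.
\end{lemma}

\begin{proof}
Set $H=T^{-p}\tilde F^q$. Let $\lambda$ be a primitive of $\Phi^*\omega$ on $\T\times J$. The closed form $(F^q)^*\lambda-\lambda$ has zero integral along an invariant circle, so it is the differential of a function $\mathcal A$. We lift $\mathcal A$ to a bounded function on $\R\times J$.

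Denote by $\ind_\delta$ the winding number function of a loop $\delta$ in the plane. If $\sigma$ is a smooth path from $z$ to another fixed point $z'$ of $H$, Stokes' theorem gives
\begin{equation}\label{eq:action}
\mathcal A(z')-\mathcal A(z)=\int\ind_{H\sigma-\sigma}\;\Omega.
\end{equation}
This is an action difference of the corresponding fixed points of $f^{Nq}$.

We claim that
\begin{equation}\label{eq:invariance}
\mathcal A(Gz')-\mathcal A(Gz)=\mathcal A(z')-\mathcal A(z).
\end{equation}
Let $\sigma'$ be a smooth path from $Gz$ to $Gz'$. The path $G\sigma$ has zero area, so $\iota=\ind_{G\sigma-\sigma'}$ is defined almost everywhere. It has bounded support, although it need not be integrable. The maps $G$ and $H$ commute and preserve the orientation, so almost everywhere
$$\ind_{H\sigma-\sigma}\circ G^{-1}-\ind_{H\sigma'-\sigma'}=\iota\circ H^{-1}-\iota.$$
The left-hand side is integrable. Let $\iota_n=\max(-n,\min(\iota,n))$. The function $\iota_n\circ H^{-1}-\iota_n$ has integral zero and is dominated by $|\iota\circ H^{-1}-\iota|$. By dominated convergence, both sides of the equality have integral zero. Since $G$ preserves $\Omega$, formula \eqref{eq:action} gives \eqref{eq:invariance}.

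Thus $\mathcal A\circ G-\mathcal A$ is constant on the fixed set of $H$. This set is $G$-invariant and $\mathcal A$ is bounded, so the constant is zero. Hence $z$ and $Gz$ have a vanishing action difference. As $f$ has simple actions, their projections to $\Sigma$ lie on the same $f$-orbit. By the first condition of Definition~\ref{def:KAM}, they lie on the same $f^N$-orbit, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:rigid}}

Let $w\in\cT$ be long, and let $z$ be the point given by Lemma~\ref{lem:periodic}. By Lemma~\ref{lem:action}, we have $G^j(z)=T^{-jl}\tilde F^{jk}(z)$ for all $j$. In particular
$$G^{q_w}(z)=T^{m_w}(z),\qquad\text{where }m_w=kp_w-lq_w\in\Z.$$
The first coordinate of $G-\id$ is a $\theta$-H\"older function on the annulus, equal to $\beta(y)$ on the circle of height $y\in C$. All the points $G^j(z)$ lie within $3q_w^{-2}$ of $\R\times\{y\}$, for any $y\in C_w$. Summing over $0\leq j<q_w$, we obtain
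\begin{equation}\label{eq:m}
|m_w-q_w\beta(y)|\leq\kappa\,q_w^{1-2\theta}\qquad\text{for }y\in C_w,
\end{equation}
with $\kappa$ independent of $w$ and $y$.

Apply \eqref{eq:m} to the words $w^-$, $w$ and $wb$, at a single point $y\in C_{wb}$. Since $q_{wb}=bq_w+q_{w^-}$ and $b\leq3$,
$$|m_{wb}-bm_w-m_{w^-}|\leq5\kappa\,q_{w^-}^{1-2\theta}.$$
The left-hand side is an integer, and $\theta>1/2$. So there is $n_0$ such that
\begin{equation}\label{eq:mrec}
m_{wb}=bm_w+m_{w^-}
\end{equation}
for every $w\in\cT$ of length at least $n_0$.

Fix a word $w$ of length $n_0$. By the determinant identity in \eqref{eq:rec}, there are integers $k_w$ and $l_w$ such that $m_v=k_wp_v-l_wq_v$ for $v=w^-$ and $v=w$. The recursions \eqref{eq:rec} and \eqref{eq:mrec} extend this equality to every descendant $v$ of $w$. Now divide \eqref{eq:m} by $q_v$, and let $v$ run along the branch of a point $y\in C_w$. We get
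$$\beta(y)=k_wy-l_w.$$
Hence $g=f^{Nk_w}$ on $\Gamma_y$ for every $y\in C_w$. The sets $C_w$, for $w$ of length $n_0$, form a finite partition of $C$ into relatively open sets. \hfill$\Box$

\appendix

\section{Genericity of simple actions}

\begin{prop}\label{prop:generic}
The maps with simple actions form a residual subset of $\Diff^\infty_\omega(\Sigma)$.
\end{prop}

\begin{proof}
Fix $n\geq1$. By Robinson \cite{robinson}, the maps $f$ for which all the fixed points of $f^n$ are non-degenerate form an open dense set. Cover it by countably many open sets on which these finitely many points vary continuously with $f$, together with the homotopy classes of the paths and disks in the definition of an action difference.

On each of these open sets, the action differences of points on distinct orbits form a countable family of continuous functions of $f$. It suffices to show that the zero set of each one has empty interior.

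Let $z$ and $z'$ be the two points, and let $n_1$ be the minimal period of $z$. Choose a smooth function $\chi$ equal to $1$ near $z$, supported in a small disk which contains no other point of the two orbits. Let $\psi_t$ be its Hamiltonian flow. The map $\psi_tf$ has the same two orbits, and
$$(\psi_tf)^n=\Big(\prod_{i=0}^{n-1}f^i\psi_tf^{-i}\Big)f^n.$$
Each flow $f^i\psi_tf^{-i}$ fixes $z$ and $z'$. The area it sweeps across a path from $z$ to $z'$ is $t\,(\chi(f^{-i}z)-\chi(f^{-i}z'))$, up to a sign independent of $i$. The action difference therefore changes by $\pm tn/n_1$, and it vanishes for at most one small value of $t$.
\end{proof}

\end{document}
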